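\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\cov}{\mathrel{\lhd}}
\newcommand{\ball}{\mathsf{b}}
\newcommand{\Ball}{\mathrm{B}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\wb}{\mathsf{wb}}
\newcommand{\rc}{\mathsf{rc}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\LKUSpa}{\mathbf{LKUSpa}}
\newcommand{\OLKCReg}{\mathbf{OLKCReg}}
\newcommand{\defiff}{\stackrel{\textup{def}}{\iff}}

\title[The localic embedding of uniform spaces]
{A short proof of the localic embedding of locally compact uniform spaces}
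\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{constructive mathematics; formal topologies; localic completion;
uniform spaces; Lebesgue number}

\begin{document}

\begin{abstract}
Kawai, extending Palmgren's work on metric spaces, proved that localic
completion is a full and faithful functor from locally compact uniform
spaces to overt locally compact completely regular formal topologies.
We give a short and self-contained proof of this theorem.

The proof has two ingredients. One is a Lebesgue number lemma for the
cover of a localic completion. The other says that a map between
localic completions is determined by any function that it lies over.
Functoriality then needs no computation, and the uniform space of formal
points need not be constructed.

The argument is carried out in CZF with the Regular Extension Axiom and
uses no form of Countable Choice.
\end{abstract}

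\maketitle

\section{Introduction}

Bishop's analysis \cite{Bishop} and formal topology \cite{Sambin} handle
compactness in different ways. The former uses completeness and total
boundedness, and builds uniformity into its notion of continuous
function. The latter keeps the Heine--Borel property by generating
covers inductively instead of defining them through points. Vickers's
localic completion \cite{Vickers} connects the two. Palmgren
\cite{Palmgren} showed that it embeds the locally compact metric spaces
fully and faithfully into formal topologies, and Kawai
\cite[Theorem~4.23]{Kawai} obtained the corresponding embedding
\[
  \cU \colon \LKUSpa \to \OLKCReg
\]
of locally compact uniform spaces into overt locally compact completely
regular formal topologies.

Kawai's proof first makes the formal points of $\cU(X)$ into a uniform
space and compares it with $X$ \cite[Section~3.4.3]{Kawai}. It then
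characterises the cover of $\cU(X)$ and checks by separate estimates that
a continuous function induces a formal topology map. Fullness,
faithfulness and preservation of composition come from four more lemmas
\cite[Lemmas~4.19--4.22]{Kawai}, whose proofs are left to their metric
counterparts in \cite{Palmgren}. More recently, Isaev \cite{Isaev} gave
an alternative to localic completion that reaches beyond locally compact
spaces. It rests on a theory of cover spaces and their completions,
developed in the impredicative logic of a topos.

Our aim is to prove Kawai's theorem, for the same functor, directly from
the definitions. The only result that we import is the existence of
inductively generated covers, which is needed to define $\cU(X)$.

The proof goes as follows. In Section~\ref{sec:completion} we write
$A \Subset U$ when a set $U$ of formal balls has a Lebesgue radius on a
subset $A \subseteq X$. A single dichotomy (Lemma~\ref{lem:star}) and a
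single induction (Proposition~\ref{prop:Lebesgue}) describe the cover in
terms of $\Subset$. Since $A$ is arbitrary, $\Subset$ also applies to the
image of a ball under a function $f$. Consequently, the three conditions
for the induced relation $r_f$ to be a formal topology map are instances
of one implication (Lemma~\ref{lem:map}). Next, we say that a relation
$r$ \emph{lies over} $f$ if $f$ sends the ball $a$ into the ball $b$
whenever $a \mathrel{r} b$. This one-sided condition is trivially
preserved by composition, and yet it forces a formal topology map to be
$r_f$ (Lemma~\ref{lem:rigid}). Every map lies over exactly one function
(Lemma~\ref{lem:point}), and the embedding follows at once
(Theorem~\ref{thm:main}).

Several ideas are taken from earlier work. The relation $\Subset$ is a
point-set variant of Palmgren's relation $\sqsubseteq$, which
belongs to a line of elementary descriptions of covers begun by
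Vermeulen and Coquand for the real line (see \cite[Section~2]{CPS}).
The shape of the induction hypothesis, the estimate behind the dichotomy
and the treatment of complete regularity follow
\cite[Propositions~4.3 and~4.9, Lemma~4.2]{Kawai}. The relation $r_f$ is
that of Palmgren and Kawai. Lemma~\ref{lem:rigid} adapts the well-known
principle that a map into a regular locale is determined on a dense
sublocale (see e.g.\ \cite[Section~2]{Curi}). Our contribution is to
reduce the whole theorem to the two notions above.

As in \cite{Kawai}, the ambient theory is CZF with the Regular Extension
Axiom \cite{AczelRathjen}. Neither Countable Choice nor the Fan theorem
is used.

\begin{notation}
\emph{Finite} means finitely enumerable, possibly empty, and $\Fin(S)$ is
the set of finite subsets of $S$. Two sets \emph{meet} if their
intersection is inhabited. For $r \subseteq S \times T$ and
$V \subseteq T$, put
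$r^{-}V = \{a \in S \mid (\exists b \in V)\, a \mathrel{r} b\}$.
We omit the braces around singletons where no confusion can arise.
\end{notation}

\section{Formal topologies}\label{sec:ftop}

We collect the definitions that occur in the theorem, with the
conventions of \cite{Kawai}. For subsets $U,V$ of a preordered set, let
$U \downarrow V$ consist of the elements that lie below some member of
$U$ and below some member of $V$.

\begin{defi}
A \emph{cover} on a preordered set $(S,\leq)$ is a relation $a \cov U$
between elements and subsets of $S$ such that each
$\{a \mid a \cov U\}$ is a set and
\begin{align*}
  a \in U &\implies a \cov U, &
  a \cov U \ \&\ U \cov V &\implies a \cov V, \\
  a \leq b &\implies a \cov b, &
  a \cov U \ \&\ a \cov V &\implies a \cov U \downarrow V.
\end{align*}
Here $U \cov V$ means that $a \cov V$ for all $a \in U$. The triple
$\cS = (S,\cov,\leq)$ is a \emph{formal topology}.

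A \emph{formal topology map} $r \colon \cS \to \cS'$ is a relation
$r \subseteq S \times S'$ such that, for all $b,c \in S'$ and
$V \subseteq S'$,
\begin{enumerate}[label=(FTM\arabic*),leftmargin=*]
  \item\label{FTM1} $S \cov r^{-}S'$,
  \item\label{FTM2} $r^{-}b \downarrow r^{-}c \cov r^{-}(b \downarrow' c)$,
  \item\label{FTM3} $b \cov' V \implies r^{-}b \cov r^{-}V$.
\end{enumerate}
Maps $r$ and $s$ are \emph{equal} if $r^{-}b \cov s^{-}b$ and
$s^{-}b \cov r^{-}b$ for every $b$. Identities and composites are those
of relations.
\end{defi}

\begin{thm}[{\cite[Theorem 3.3]{CSSV}; for CZF, \cite[Section 6]{Aczel}}]
\label{thm:ind}
Let $(S,\leq)$ be a preordered set with a set-indexed family of subsets
$C(a,i)$, where $a \in S$ and $i \in I(a)$. There is a least cover
satisfying the axioms $a \cov C(a,i)$. For this cover, $a \cov U$ implies
$a \in \Phi$ for every downward closed set $\Phi$ with
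$U \subseteq \Phi \subseteq S$ that is closed under the rule
\begin{equation}\label{eq:rule}
  a \leq a' \ \&\ i \in I(a') \ \&\ a \downarrow C(a',i) \subseteq \Phi
  \implies a \in \Phi .
\end{equation}
\end{thm}

Write $b \ll a$ if $a \cov U$ always implies $b \cov U_0$ for some
$U_0 \in \Fin(U)$. Write $U \lll V$ if $S \cov U^{*} \cup V$, where
$U^{*} = \{c \mid c \downarrow U \cov \emptyset\}$. A \emph{scale} from
$b$ to $a$ is a family of subsets $(U_q)_{q \in [0,1] \cap \Rat}$ with
$b \cov U_0$, $U_1 \cov a$, and $U_p \lll U_q$ for $p < q$.

\begin{defi}
A formal topology $\cS$ is
\begin{enumerate}
  \item \emph{overt} if it has a subset $\Pos \subseteq S$ such that
    $a \cov \{a\} \cap \Pos$ for all $a$, and $U$ meets $\Pos$ whenever
    $a \in \Pos$ and $a \cov U$;
  \item \emph{locally compact} if it has a family of subsets
    $(\wb(a))_{a \in S}$ such that $a \cov \wb(a)$, and $b \ll a$ for all
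    $b \in \wb(a)$;
  \item \emph{completely regular} if it has a family of subsets
    $(\rc(a))_{a \in S}$ such that $a \cov \rc(a)$, and there is a scale
    from each $b \in \rc(a)$ to $a$.
\end{enumerate}
The formal topologies with all three properties, and all maps between
them, form the category $\OLKCReg$.
\end{defi}

\section{Covers of localic completions}\label{sec:completion}

\subsection{Uniform spaces}
A \emph{uniform space} is a set $X$ with an inhabited set $M$ of
pseudometrics, valued in the Dedekind reals and closed under binary
maxima, such that $x = y$ whenever $d(x,y) = 0$ for all $d \in M$.

A \emph{radius} is a pair $e = (d,\varepsilon) \in M \times \Rat^{>0}$. We
put $qe = (d,q\varepsilon)$ for $q \in \Rat^{>0}$, and
$\Ball(x,e) = \{y \mid d(x,y) < \varepsilon\}$. Radii are preordered by
\[
  (\rho,\delta) \preceq (d,\varepsilon) \defiff
  d \leq \rho \ \&\ \delta \leq \varepsilon ,
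\]
where pseudometrics are compared pointwise. A statement holds \emph{for
all small $e$} if it holds for all $e$ below some radius. Any finitely
many radii have a common lower bound, so finitely many such statements
hold simultaneously for all small $e$.

A \emph{Cauchy filter base} is a set of inhabited subsets of $X$,
directed downwards by inclusion, that has for each $e$ a member contained
in some ball of radius $e$. It \emph{converges} to $y$ if every
$\Ball(y,e)$ contains a member.\footnote{We use bases because the filters
that they generate need not be sets in CZF.}

\begin{defi}
A uniform space is \emph{compact} if every Cauchy filter base converges
and, for each $e$, finitely many balls of radius $e$ cover the space. It
is \emph{locally compact} if every ball is contained in a compact
subspace.

A function $f \colon X \to Y$ is \emph{continuous} if it is uniformly
continuous on every ball $B$ of $X$. That is, for each radius $e$ of $Y$
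there is a radius $e'$ of $X$ with
\[
  f[B \cap \Ball(x,e')] \subseteq \Ball(f(x),e) \qquad (x \in B).
\]
The category $\LKUSpa$ consists of the locally compact uniform spaces and
continuous functions.
\end{defi}

\subsection{Localic completions}
Let $X$ be a uniform space. A \emph{formal ball} $\ball(x,e)$ is a pair
of a centre $x \in X$ and a radius $e$; for $e = (d,\varepsilon)$ it is
also written $\ball_d(x,\varepsilon)$. On the set $U_X$ of formal balls,
define
\begin{align*}
  \ball_\rho(y,\delta) \leq \ball_d(x,\varepsilon) &\defiff
    d \leq \rho \ \&\ d(x,y) + \delta \leq \varepsilon, \\
  \ball_\rho(y,\delta) < \ball_d(x,\varepsilon) &\defiff
    d \leq \rho \ \&\ d(x,y) + \delta < \varepsilon .
\end{align*}
Put $\cC_e = \{\ball(x,e) \mid x \in X\}$. The \emph{localic completion}
$\cU(X)$ is $(U_X,\leq)$ with the least cover satisfying
\begin{enumerate}[label=(U\arabic*),leftmargin=*]
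  \item\label{U1} $a \cov \{b \mid b < a\}$,
  \item\label{U2} $a \cov \cC_e$ for every radius $e$.
\end{enumerate}
In particular $a \cov a \downarrow \cC_e$. We write
$\ball(x,e)_{*} = \Ball(x,e)$ and $U_{*} = \bigcup_{a \in U} a_{*}$.

The following facts are immediate from the definitions and the triangle
inequality. The first two will be used without mention.
\begin{enumerate}[label=(B\arabic*),leftmargin=*]
  \item\label{B1} $b < a \implies b \leq a \implies b_{*} \subseteq a_{*}$,
    and $b' \leq b < a \leq a' \implies b' < a'$.
  \item\label{B2} $\ball(x,e) < \ball(x,2e)$, and
    $e \preceq e' \implies \ball(x,e) \leq \ball(x,e')$.
  \item\label{B3} If $x \in a_{*}$, then $\ball(x,e) < a$ for all small $e$.
  \item\label{B4} If $b < \ball_d(x,\varepsilon)$, then
    $b < \ball_d(x,\delta) < \ball_d(x,\varepsilon)$ for some
    $\delta < \varepsilon$.
  \item\label{B5} If $c \in a \downarrow \cC_e$ has centre $x$, then
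    $x \in a_{*}$ and $c \leq \ball(x,e)$.
\end{enumerate}

We need only one further estimate.

\begin{lem}\label{lem:star}
Let $b < a$. For all small $e$, every $c \in \cC_e$ satisfies
\[
  c < a \quad\text{or}\quad c_{*} \cap b_{*} = \emptyset .
\]
\end{lem}
\begin{proof}
Write $a = \ball_d(x,\varepsilon)$ and $b = \ball_\rho(y,\delta)$, and take
$\theta \in \Rat^{>0}$ with $d(x,y) + \delta + 3\theta < \varepsilon$.
Both alternatives persist when the radius of $c$ decreases, so it is
enough to treat $c = \ball_d(z,\theta)$. Either
$d(y,z) < \delta + 2\theta$ or $d(y,z) > \delta + \theta$. The first case
gives $d(x,z) + \theta < \varepsilon$, that is, $c < a$. The second
excludes a point $w \in c_{*} \cap b_{*}$, which would give
$d(y,z) \leq \rho(y,w) + d(w,z) < \delta + \theta$.
\end{proof}

\subsection{Lebesgue radii}

\begin{defi}
Let $A \subseteq X$ and $U \subseteq U_X$. A radius $e$ is a
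\emph{Lebesgue radius} for $U$ on $A$ if
\[
  (\forall x \in A)(\exists u \in U)\; \ball(x,e) \leq u .
\]
We write $A \Subset U$ if there is such a radius.
\end{defi}

Any radius below a Lebesgue radius is again one. Clearly $A \Subset U$
implies $A \subseteq U_{*}$, and it remains true when $A$ is made smaller
or $U$ larger.

\begin{lem}\label{lem:calc}
\leavevmode
\begin{enumerate}
  \item\label{calc:union} If $A_i \Subset U_i$ for all $i < n$, then
    $\bigcup_{i<n} A_i \Subset \bigcup_{i<n} U_i$.
  \item\label{calc:meet} If $A \Subset U$ and $A \Subset V$, then
    $A \Subset U \downarrow V$.
  \item\label{calc:less} If $b < a$, then $b_{*} \Subset a$.
  \item\label{calc:cov} If $a_{*} \Subset U$, then $a \cov U$.
\end{enumerate}
\end{lem}
\begin{proof}
For \eqref{calc:union} and \eqref{calc:meet}, take a common lower bound
of the Lebesgue radii. For \eqref{calc:less}, apply Lemma~\ref{lem:star}
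to the balls with centre in $b_{*}$. For \eqref{calc:cov}, let $e$ be a
Lebesgue radius. By \ref{B5}, each element of $a \downarrow \cC_e$ lies
below an element of $U$, so $a \cov a \downarrow \cC_e \cov U$.
\end{proof}

The next result is the Lebesgue number lemma for $\cU(X)$.

\begin{prop}\label{prop:Lebesgue}
Let $X$ be locally compact. If $b < a$ and $a \cov U$, then
$b_{*} \Subset U_0$ for some $U_0 \in \Fin(U)$.
\end{prop}
\begin{proof}
Fix $U$, and call $A \subseteq X$ \emph{good} if $A \Subset U_0$ for some
$U_0 \in \Fin(U)$. Subsets of good sets are good, and so are finite
unions of good sets, by Lemma~\ref{lem:calc}\eqref{calc:union}. We apply
Theorem~\ref{thm:ind} to the downward closed set
\[
  \Phi = \{a \in U_X \mid b_{*} \text{ is good for all } b < a\},
\]
which includes $U$ by Lemma~\ref{lem:calc}\eqref{calc:less}. To verify
\eqref{eq:rule}, let $b < a$; we must deduce from the premise of the rule
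that $b_{*}$ is good.

\ref{U1} The premise is $a \leq a'$ and
$a \downarrow \{c \mid c < a'\} \subseteq \Phi$. By \ref{B4} there is $c$
with $b < c < a$. Then $c \in \Phi$, so $b_{*}$ is good.

\ref{U2} The premise gives $a \downarrow \cC_{e_0} \subseteq \Phi$ for some
$e_0$. Take $e$ so small that $2e \preceq e_0$ and the conclusion of
Lemma~\ref{lem:star} holds for $2e$. By local compactness, finitely many
balls $\Ball(z_i,e)$ cover $b_{*}$. For each $i$, either
$\Ball(z_i,2e)$ is disjoint from $b_{*}$, or
$\ball(z_i,2e) \in a \downarrow \cC_{e_0} \subseteq \Phi$, in which case
$\Ball(z_i,e)$ is good. Either way $b_{*} \cap \Ball(z_i,e)$ is good.
Hence so is the union $b_{*}$ of these sets.
\end{proof}

\begin{cor}\label{cor:cover}
Let $X$ be locally compact.
\begin{enumerate}
  \item\label{cor:global} If $U_X \cov U$, then $a_{*} \Subset U$ for
    every $a \in U_X$.
  \item\label{cor:sound} If $U \cov V$, then $U_{*} \subseteq V_{*}$.
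\end{enumerate}
\end{cor}
\begin{proof}
\eqref{cor:global} Apply the proposition to
$\ball(x,e) < \ball(x,2e) \cov U$.

\eqref{cor:sound} If $x \in a_{*}$ and $a \in U$, then
$\ball(x,e) < a \cov V$ for some $e$ by \ref{B3}. Thus
$\Ball(x,e) \Subset V$, and so $x \in V_{*}$.
\end{proof}

\section{The embedding theorem}\label{sec:embedding}

Throughout this section, $X$, $Y$ and $Z$ are locally compact uniform
spaces.

\subsection{Objects}

\begin{prop}\label{prop:objects}
$\cU(X)$ is overt, locally compact and completely regular.
\end{prop}
\begin{proof}
If $a \cov U$, then the centre of $a$ lies in $U_{*}$ by
Corollary~\ref{cor:cover}\eqref{cor:sound}, so $U$ is inhabited. Hence we
may take $\Pos = U_X$.

Put $\wb(a) = \rc(a) = \{b \mid b < a\}$, which covers $a$ by \ref{U1},
and let $b < a$. Proposition~\ref{prop:Lebesgue} and
Lemma~\ref{lem:calc}\eqref{calc:cov} give $b \ll a$.

Next, take $e$ as in Lemma~\ref{lem:star}. Each $c \in \cC_e$ satisfies
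$c < a$ or $c \downarrow b = \emptyset$, so
$U_X \cov \cC_e \cov \{b\}^{*} \cup \{a\}$. Thus $b < a$ implies
$b \lll a$. Finally, write $a = \ball_d(x,\varepsilon)$ and take $\delta$
as in \ref{B4}. The singletons
$U_q = \{\ball_d(x,\delta + q(\varepsilon - \delta))\}$ increase with
respect to $<$, and so they form a scale from $b$ to $a$.
\end{proof}

\subsection{Morphisms}

\begin{defi}
Let $f \colon X \to Y$ be a function. A relation
$r \subseteq U_X \times U_Y$ \emph{lies over} $f$ if
\[
  a \mathrel{r} b \implies f[a_{*}] \subseteq b_{*} .
\]
One such relation is $r_f$, defined by
\[
  a \mathrel{r_f} b \defiff
  (\exists b' < b)\; f[a_{*}] \subseteq b'_{*} .
\]
\end{defi}

\begin{lem}\label{lem:map}
If $f \colon X \to Y$ is continuous, then $r_f$ is a formal topology map
from $\cU(X)$ to $\cU(Y)$.
\end{lem}
\begin{proof}
We claim that, for $a \in U_X$ and $V \subseteq U_Y$,
\begin{equation}\label{eq:transfer}
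  f[a_{*}] \Subset V \implies a \cov r_f^{-}V .
\end{equation}
Let $2e$ be a Lebesgue radius for $V$ on $f[a_{*}]$, and let $e'$
correspond to $e$ by uniform continuity on $a_{*}$. If
$c \in a \downarrow \cC_{e'}$ has centre $x$, then \ref{B5} gives
$x \in a_{*}$ and $f[c_{*}] \subseteq \Ball(f(x),e)$. As
$\ball(f(x),e) < \ball(f(x),2e) \leq v$ for some $v \in V$, we get
$c \mathrel{r_f} v$. Hence
$a \cov a \downarrow \cC_{e'} \subseteq r_f^{-}V$, as claimed.

Each of the three conditions now follows from \eqref{eq:transfer}.

\ref{FTM1} Trivially $f[a_{*}] \Subset U_Y$.

\ref{FTM2} If $a \in r_f^{-}b \downarrow r_f^{-}c$, then
$f[a_{*}] \Subset b$ and $f[a_{*}] \Subset c$ by
Lemma~\ref{lem:calc}\eqref{calc:less}. So
$f[a_{*}] \Subset b \downarrow c$ by Lemma~\ref{lem:calc}\eqref{calc:meet}.

\ref{FTM3} If $a \mathrel{r_f} b$ and $b \cov V$, then
$f[a_{*}] \Subset V$ by Proposition~\ref{prop:Lebesgue} for $Y$.
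\end{proof}

In the other direction, \ref{FTM1}, \ref{U2} and \ref{FTM3} show that any
formal topology map $r \colon \cU(X) \to \cU(Y)$ satisfies
\begin{equation}\label{eq:unif}
  U_X \cov r^{-}\cC_e \qquad \text{for every radius $e$ of $Y$}.
\end{equation}

\begin{lem}\label{lem:rigid}
If a formal topology map $r \colon \cU(X) \to \cU(Y)$ lies over a
function $f$, then $f$ is continuous and $r = r_f$.
\end{lem}
\begin{proof}
Let $a \in U_X$ and let $e$ be a radius of $Y$. By \eqref{eq:unif} and
Corollary~\ref{cor:cover}\eqref{cor:global}, the set $r^{-}\cC_{e/2}$ has
a Lebesgue radius $e'$ on $a_{*}$. For $x \in a_{*}$, the image
$f[\Ball(x,e')]$ is therefore contained in a ball of radius $e/2$, and
hence in $\Ball(f(x),e)$. So $f$ is continuous.

For $b \in U_Y$, we have
$r^{-}b \cov r^{-}\{b' \mid b' < b\} \subseteq r_f^{-}b$ by \ref{U1} and
\ref{FTM3}. Conversely, let $f[a_{*}] \subseteq b'_{*}$ with $b' < b$,
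and take $e$ as in Lemma~\ref{lem:star} for $b' < b$. By \eqref{eq:unif},
\[
  a \cov a \downarrow r^{-}\cC_e .
\]
Let $a' \in a \downarrow r^{-}c$ with $c \in \cC_e$. Then $f$ sends the
centre of $a'$ into $b'_{*} \cap c_{*}$, which forces $c < b$. Thus
$a' \cov r^{-}c \cov r^{-}b$. Hence $a \cov r^{-}b$, and so
$r_f^{-}b \cov r^{-}b$.
\end{proof}

\begin{lem}\label{lem:point}
Every formal topology map $r \colon \cU(X) \to \cU(Y)$ lies over exactly
one function $X \to Y$. Equal maps lie over the same function.
\end{lem}
\begin{proof}
For $x \in X$, put $\alpha_x = \{c \in U_Y \mid x \in (r^{-}c)_{*}\}$. By
Corollary~\ref{cor:cover}\eqref{cor:sound}, equal maps give the same set
$\alpha_x$. Moreover, $r$ lies over $f$ precisely when $f(x) \in c_{*}$
for all $x \in X$ and $c \in \alpha_x$. It therefore suffices to fix $x$
and show that exactly one point of $Y$ lies in $c_{*}$ for all
$c \in \alpha_x$.

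Corollary~\ref{cor:cover}\eqref{cor:sound} also yields the following.
\begin{enumerate}[label=(\roman*)]
  \item\label{pt:small} $\alpha_x$ meets every $\cC_e$, by \eqref{eq:unif}.
  \item\label{pt:meet} If $b,c \in \alpha_x$, then $\alpha_x$ meets
    $b \downarrow c$. Indeed, $x \in (r^{-}b \downarrow r^{-}c)_{*}$ by
    \ref{B3}, and \ref{FTM2} applies.
  \item\label{pt:round} If $c \in \alpha_x$, then $b < c$ for some
    $b \in \alpha_x$, by \ref{U1} and \ref{FTM3}.
\end{enumerate}
By \ref{pt:small}, two points with the required property share a ball of
every radius, so they are equal.

For existence, pick $a \in \alpha_x$ and a compact $K \supseteq a_{*}$.
By \ref{pt:small}, \ref{pt:meet} and \ref{B5}, the sets $c_{*}$ with
$c \in \alpha_x$ and $c \leq a$ form a Cauchy filter base on $K$. Let $y$
be its limit. By \ref{pt:meet}, every $\Ball(y,e)$ meets $b_{*}$ for
every $b \in \alpha_x$. Given $c \in \alpha_x$, take $b < c$ as in
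\ref{pt:round}. Lemma~\ref{lem:star} gives $\ball(y,e) < c$ for small
$e$, so $y \in c_{*}$.
\end{proof}

\begin{thm}[{\cite[Theorem 4.23]{Kawai}}]\label{thm:main}
The assignments $X \mapsto \cU(X)$ and $f \mapsto r_f$ define a full and
faithful functor
\[
  \cU \colon \LKUSpa \to \OLKCReg .
\]
\end{thm}
\begin{proof}
They are well defined by Proposition~\ref{prop:objects} and
Lemma~\ref{lem:map}. The identity map of $\cU(X)$ lies over $\id_X$, and
for continuous $f \colon X \to Y$ and $g \colon Y \to Z$, the map
$r_g \circ r_f$ lies over $g \circ f$. By Lemma~\ref{lem:rigid},
$g \circ f$ is continuous and
\[
  r_{\id_X} = \id_{\cU(X)}, \qquad r_{g \circ f} = r_g \circ r_f .
\]
Any map $r \colon \cU(X) \to \cU(Y)$ lies over some $f$ by
Lemma~\ref{lem:point}; then $f$ is continuous and $r = r_f$ by
Lemma~\ref{lem:rigid}. So $\cU$ is full. Since $r_f$ lies over $f$,
Lemma~\ref{lem:point} shows that $r_f = r_g$ implies $f = g$. So $\cU$ is
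faithful.
\end{proof}

\section{Further work}

Localic completion is also defined for distances valued in the upper
reals \cite{Vickers,Kawai}. In our proof, the only case distinction on a
distance is the one in Lemma~\ref{lem:star}, and it is not available for
upper reals. It would be interesting to know which condition on such
spaces could replace that lemma in Proposition~\ref{prop:Lebesgue}.

\end{document}
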